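# Mądry's multicommodity flow bounds from one table of lazy labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mądry's running-time bounds for approximate maximum, weighted, concurrent and minimum-cost concurrent multicommodity flow in directed graphs. His layered dynamic shortest-path structure is replaced by one label per vertex pair and a seven-line depth-first search. The search ranks the vertices at random and always moves the endpoint of larger rank. One multiplicative-weights argument then covers all four problems. The factors depending on the magnitudes of the input numbers also disappear.

## 1. Introduction

### Known results

Consider a directed graph with $n$ vertices, $m$ arcs and $k$ source–sink pairs. Let $\log M$ bound the bit length of the input numbers. Building on Garg and Könemann [8] and Fleischer [7], Mądry [14] obtained Monte Carlo $(1-\varepsilon)$-approximation schemes with the following expected running times.

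| Problem | Mądry [14] | This paper |
|---|---|---|
| Maximum multicommodity flow | $\tilde O(mn\varepsilon^{-2})$ | $\tilde O(mn\varepsilon^{-2})$ |
| Maximum weighted flow | $\tilde O(mn\varepsilon^{-2}\log^2 M)$ | $\tilde O(mn\varepsilon^{-2})$ |
| Maximum concurrent flow | $\tilde O((m+k)n\varepsilon^{-2}\log M)$ | $\tilde O((m+k)n\varepsilon^{-2})$ |
| Minimum-cost concurrent flow | $\tilde O((m+k)n\varepsilon^{-2}\log M)$ | $\tilde O((m+k)n\varepsilon^{-2})$ |

These four bounds are his main result (Theorems 12 and 18, Corollaries 13 and 19). They replaced the $m^2\varepsilon^{-2}$ term of the earlier algorithms [7, 10].

I know of no earlier proof of these bounds simpler than the original. The following related results do not directly supply one.

- Bernstein [2] maintains approximate all-pairs distances under length increases in $\tilde O(mn\log W/\varepsilon)$ total time, for lengths in $[1,W]$. His algorithm and its Las Vegas version [11] require updates independent of the random choices. In a flow algorithm, the updates depend on the paths returned.
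- Karczmarz and Łącki [12] give a simple deterministic label-correcting algorithm, but its total time is $\tilde O(n^3\log W/\varepsilon)$.
- Chen, Graur and Sidford [3] solve the maximum, weighted and concurrent problems in $km^{1+o(1)}/\varepsilon$ time, using the almost-linear-time flow machinery of [4]. Kolmogorov [13] solves the maximum problem with $\tilde O(k\varepsilon^{-2})$ minimum-cost flow computations. Both bounds carry a factor $k$, which can be of order $n^2$.

### The theorem

We treat one problem that contains all four. The input consists of:

- a digraph $G=(V,E)$ with capacities $u(e)>0$, costs $c(e)\ge0$ and a budget $B>0$;
- $k$ distinct pairs $(s_i,t_i)$ with $s_i\ne t_i$, called commodities, with weights $w_i>0$;
- a partition of the commodities into $q$ *groups*.

A multicommodity flow $(f_1,\dots,f_k)$ is *feasible* if it respects the capacities and has total cost at most $B$. Its *value* is
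$$\min_{\text{groups }g}\ \sum_{i\in g}w_i|f_i|,$$
where $|f_i|$ is the amount of commodity $i$ routed. Let $\lambda^*$ be the largest value of a feasible flow.

**Theorem.** Fix a constant $C\ge1$. There is a randomized algorithm that, given $0<\varepsilon\le1/6$, always returns a feasible flow in time
$$O\big((m+q)\,n\,\varepsilon^{-2}\log^6 m\big).$$
With probability at least $1-n^{-C}$, the flow has value at least $(1-5\varepsilon)\lambda^*$. It is returned as an explicit list of paths and amounts.

For maximum or weighted flow, take one group and $c=0$. For concurrent flow with demands $D_i$, take singleton groups, $w_i=1/D_i$ and $c=0$. Keeping the costs gives the minimum-cost version as defined in [14]. Replacing $\varepsilon$ by $\varepsilon/6$ gives the last column of the table.

As in the analyses of [7, 8, 14], arithmetic operations have unit cost. We assume $m\ge2$ and delete loops and isolated vertices, so $n\le2m$. We discard commodities whose sink is unreachable. If this empties a group, then $\lambda^*=0$ and we return the zero flow.

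Distinctness of the pairs is no restriction. In the maximum problems, keep a heaviest copy of each pair. In the concurrent problems, add the demands of the copies and afterwards deal the paths out among them, splitting at most one path per copy.

### What is new

The new ingredient is a rule for searching between two vertices:

> Keep the endpoint of smaller random rank, move the other endpoint along an arc, and allow a relative error proportional to the kept rank.

Ignoring logarithmic factors, a kept vertex of rank $i$ allows error $\varepsilon i/n$ per step. Doubling all of its labels costs $mn/(\varepsilon i)$. Along a fixed path, the kept rank after $j$ steps is about $n/j$, so step $j$ incurs error about $\varepsilon/j$. Thus the total work and the total error are both harmonic sums.

The proof in [14] builds its oracle in five layers: Even–Shiloach trees, hub sets, rounded lengths, distance scales with arc activation, and batched updates. Its applications add a binary search over scales, a randomized procedure for finding a usable commodity, batched updates of the budget price, and separate analyses for maximum and concurrent flow. None of these is needed here. In particular, our table is never notified that a length has changed.

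We use no lemma of [14]. Its auxiliary data-structure theorems are bypassed rather than reproved. Our only outside tools are Dijkstra's algorithm, binary heaps, and the existence of basic optimal solutions of linear programs.

**Credit.** The price updates and their round-by-round analysis are due to Garg and Könemann [8]. The insight that only the paths of one fixed optimal flow need to be approximated is Mądry's [14]. Random ranks play the role of the sampled hubs of [16, 15, 14, 2]. Scanning a list and relabeling when it is exhausted is classical [6, 9, 1], and multiplicatively approximate labels appear in [12]. The grouped problem is a mixed packing and covering program in the sense of [17].

## 2. The label table

In this section, the arcs have positive lengths $\ell(e)$, initially $\ell_0(e)$. Between searches the lengths may increase arbitrarily, even in ways that depend on our random choices. Paths are simple, while walks need not be.

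### Ranks, states and moves

Choose a uniformly random bijection $\pi:V\to\{1,\dots,n\}$. The *rank* $r(v)$ is $\pi(v)$ rounded down to a power of two. There are $L=1+\lfloor\log_2n\rfloor$ possible ranks. At most $2^j$ vertices have rank $2^j$, so
$$\sum_{i=1}^n\frac1i\ \le\ \sum_{v\in V}\frac1{r(v)}\ \le\ L. \tag{1}$$

A *state* is an ordered pair $x=(s,t)$ such that $t$ is reachable from $s$. It is *trivial* if $s=t$. A nontrivial state has the following *moves*, whenever the resulting pair is a state:
$$
\begin{aligned}
&\text{if } r(s)\le r(t): && (s,t)\xrightarrow{\,e\,}(s,v) &&\text{for each arc } e=(v,t);\\
&\text{if } r(s)> r(t): && (s,t)\xrightarrow{\,e\,}(v,t) &&\text{for each arc } e=(s,v).
\end{aligned}
$$
For a move $x\xrightarrow{e}x'$, a walk joining the endpoints of $x'$ extends by $e$ to a walk joining the endpoints of $x$.

For nontrivial $x=(s,t)$, let $\deg(x)\ge1$ be its number of moves. Let $\rho(x)=\min\{r(s),r(t)\}$, the rank of the endpoint that its moves keep. For each vertex $v$, each arc gives at most two moves that keep $v$. Hence there are at most $2mn$ moves, and by (1),
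$$\sum_{x\text{ nontrivial}}\frac{\deg(x)}{\rho(x)}\ \le\ \sum_{v\in V}\frac{2m}{r(v)}\ \le\ 2mL. \tag{2}$$

Let $a\ge1$ be a parameter, later set to $O(\log m)$. The *tolerance* of $x$ is
$$\eta(x)=\frac{\varepsilon\,\rho(x)}{anL}\le1 .$$

### The search

Each state $x$ has a label $d(x)$ and a list of moves. Initially $d(x)=d_0(x)$, the distance from its first to its second endpoint under $\ell_0$, and the list holds all moves of $x$. Initialization takes $O(mn\log m)$ time, using $n$ runs of Dijkstra's algorithm [5].

```
TRY(x):
1  if x is trivial: return the empty walk
2  while the list of x is nonempty:
3      let x --e--> x' be its first move
4      if ℓ(e) + d(x') > d(x): delete this move from the list
5      else if TRY(x') returns a walk W: return W extended by e
6  d(x) ← (1 + η(x))·d(x); refill the list with all moves of x
7  return FAIL
```

We call an execution of line 6 a *raise*. Labels never decrease, and trivial states keep label $0$.

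**Lemma 1 (returned walks).** The recursion stack holds at most $2nL$ nontrivial states. A successful call TRY$(s,t)$ returns an $s$–$t$ walk of length at most $d(s,t)$ with at most $2nL$ arcs, and does not change $d(s,t)$.

*Proof.* Line 5 is reached only if $d(x')\le d(x)-\ell(e)<d(x)$. A label changes only as its state leaves the top of the stack. By induction on time, labels therefore strictly decrease along the stack. In particular, its states are distinct, and a successful call does not change its own label. The length bound follows by induction from $\ell(e)+d(x')\le d(x)$.

Each move keeps an endpoint of minimum rank, so $\rho$ is nonincreasing along the stack. The nontrivial states thus form at most $L$ stretches on which $\rho$ is constant. Within one stretch, moves keep $t$ as long as $r(s)>\rho$. Once $r(s)=\rho$, they keep $s$ for the rest of the stretch. Since the states are distinct, a stretch has at most $2n$ of them. A returned walk has one arc for each nontrivial state on the stack. ∎

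Next we bound the labels from above. Let $P$ be an $s$–$t$ path with $h\ge1$ arcs. *Peel* it by starting at $x_0=(s,t)$ and repeatedly taking the unique move that removes an end arc of the remaining subpath. This gives states $x_0,\dots,x_h$, with $x_h$ trivial. Call $P$ *good* if
$$\sum_{j=0}^{h-1}\rho(x_j)\le anL .$$
Goodness depends only on $P$ and $\pi$, not on the lengths or on the searches performed.

**Lemma 2 (accuracy).**

(a) If $P$ is a good $s$–$t$ path, then $d(s,t)\le\exp(\varepsilon)\,\ell(P)$ at all times.

(b) Each fixed path is good with probability at least $1-n\exp(-a)$.

*Proof.* (a) Every move $x\xrightarrow{e}x'$ always satisfies
$$d(x)\le(1+\eta(x))\big(\ell(e)+d(x')\big). \tag{3}$$
Initially this follows from the triangle inequality. The right side never decreases, so we need only check raises of $x$. Just before such a raise, every move of $x$ has been deleted while $d(x)$ had its present value. Each therefore satisfied $\ell(e)+d(x')>d(x)$ when it was deleted, and still does. So (3) holds after the raise.

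Applying (3) along the peeling of $P$, and using $d(x_h)=0$, gives
$$d(s,t)\le\ell(P)\prod_{j<h}(1+\eta(x_j))\le\ell(P)\exp\Big(\sum_{j<h}\eta(x_j)\Big)\le\exp(\varepsilon)\,\ell(P).$$

(b) Reveal $\pi$ first at $s$ and $t$, and then at the new endpoint of each of $x_1,\dots,x_{h-1}$ in turn. Each vertex to be revealed is determined by the values already seen. It has not been revealed before, because $P$ is simple. So the $j+2$ values revealed up to state $x_j$ are a uniform sample without replacement from $\{1,\dots,n\}$.

Since $\rho$ is nonincreasing and $r\le\pi$, the number $\rho(x_j)$ is at most each of these values. Hence, for every positive integer $z$,
$$\Pr[\rho(x_j)>z]\le\exp\big(-z(j+2)/n\big).$$
Take $z=\lceil an/(j+2)\rceil$ and apply a union bound over $j<h\le n-1$. Except with probability $n\exp(-a)$,
$$\sum_{j<h}\rho(x_j)\le\sum_{i=2}^n\Big(\frac{an}{i}+1\Big)\le an\sum_{i=1}^n\frac1i\le anL,$$
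where the last step is (1). ∎

**Lemma 3 (work).** Let $K\ge3$. Suppose that, up to some moment, all labels satisfy $d(x)\le Kd_0(x)$ and at most $Q$ outermost calls have succeeded. Then there have been $O(R)$ raises, and the time spent in TRY is $O(R+(Q+1)nL)$, where
$$R=amnL^2\varepsilon^{-1}\ln K .$$

*Proof.* Since $\ln(1+\eta)\ge\eta/2$ for $0\le\eta\le1$, a nontrivial state $x$ is raised at most $2\ln K/\eta(x)$ times. Its list is therefore filled at most $3\ln K/\eta(x)$ times. By (2), all raises, refills and deletions together cost
$$O\Big(\sum_x\frac{\deg(x)\ln K}{\eta(x)}\Big)=O\Big(\frac{anL\ln K}{\varepsilon}\cdot mL\Big)=O(R).$$
Every loop iteration deletes a move or makes a call, so it remains to count calls. A failed call performs a raise. When a call succeeds, all calls on the stack succeed. By Lemma 1, at most $(Q+1)(2nL+1)$ calls are thus successful or unfinished. ∎

## 3. The flow algorithm

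### Resources and prices

There are $m+1$ *resources*: the arcs, and the budget, which has index $0$. One unit of flow on a path $P$ uses a fraction $A_j(P)$ of resource $j$, where
$$A_e(P)=\frac{\mathbf 1[e\in P]}{u(e)},\qquad A_0(P)=\frac{c(P)}{B}.$$
Let $\mathcal P_g$ be the set of all $s_i$–$t_i$ paths with $i\in g$, and write $w_P=w_i$ for such a path. Then $\lambda^*$ is the maximum $\lambda$ for which some $f\ge0$ satisfies
$$\sum_{P\in\mathcal P_g}w_Pf_P\ge\lambda\quad\text{for all }g,\qquad
\operatorname{load}_j(f):=\sum_PA_j(P)f_P\le1\quad\text{for all }j. \tag{4}$$

Each resource has a price $y_j$, initially $1$. Put $Y=\sum_jy_j$ and
$$\ell(e)=\frac{y_e}{u(e)}+\frac{y_0\,c(e)}{B},\qquad\text{so that}\qquad \ell(P)=\sum_jy_jA_j(P).$$
Lengths are not stored. TRY evaluates $\ell(e)$ from this formula in constant time.

The following procedure takes a guess $\Delta$ for $\lambda^*$. It performs $T=\lceil2\varepsilon^{-2}\ln(m+1)\rceil$ *rounds*, each of which routes weighted amount $\Delta$ for every group.

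```
RUN(Δ):
  f ← 0; all y_j ← 1; initialize the label table
  repeat T times:
      for each group g:
          z ← Δ
          while z > 0:
              choose i in g minimizing d(s_i,t_i)/w_i
              if TRY(s_i,t_i) returns a walk:          (an augmentation)
                  erase its cycles to obtain a path P
                  b ← min{ z/w_i , 1/max_j A_j(P) }
                  f_P ← f_P + b;  z ← z − w_i·b
                  y_j ← (1 + ε·b·A_j(P))·y_j  for j in P ∪ {0}
  return f / max_j load_j(f)
```

Any run that finishes returns a feasible flow.

### The random event

Before drawing $\pi$, fix two families of paths for the analysis:

- the support of a basic optimal solution $f^*$ of (4), which has at most $m+1+q$ paths;
- one $\ell_0$-shortest path for each nontrivial state.

Together these are at most $N=m+1+2n^2$ paths. Set $a=\lceil\ln(Nn^{C+1})\rceil=O(\log m)$. By Lemma 2(b), all of them are good with probability at least $1-n^{-C}$. **Assume from now on that they are all good.** The rest of the argument is deterministic.

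Let $\alpha_g=\min_{i\in g}d(s_i,t_i)/w_i$, which never decreases during a run. By Lemma 2(a), every path $P\in\mathcal P_g$ used by $f^*$ satisfies $w_P\alpha_g\le\exp(\varepsilon)\ell(P)$. Using both families of constraints in (4), at all times we have
$$\lambda^*\sum_g\alpha_g\le\exp(\varepsilon)\sum_Pf^*_P\,\ell(P)=\exp(\varepsilon)\sum_jy_j\operatorname{load}_j(f^*)\le\exp(\varepsilon)\,Y. \tag{5}$$

**Lemma 4 (a correct guess).** If $\lambda^*/2\le\Delta\le\lambda^*$, then RUN$(\Delta)$ finishes in $O((m+q)n\varepsilon^{-2}\log^5m)$ time and returns a flow of value at least $(1-5\varepsilon)\lambda^*$.

*Proof.* Put $\gamma=\Delta/\lambda^*\in[1/2,1]$ and $\theta=\gamma\varepsilon\exp(\varepsilon)<1$.

*Prices.* An augmentation for $i\in g$ increases $Y$ by $\varepsilon b\,\ell(P)$. By Lemma 1 and the choice of $i$, this is at most $\varepsilon w_ib\,\alpha_g$. Within one round, the amounts $w_ib$ for each group sum to at most $\Delta$.

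Consider any moment of a round, and let $Y'$ be the value of $Y$ at the start of that round. Monotonicity of the $\alpha_g$ and (5) give
$$Y\le Y'+\varepsilon\Delta\sum_g\alpha_g\le Y'+\theta Y .$$
Thus $Y\le(m+1)(1-\theta)^{-T}$ throughout the run. Since $\gamma\le 1$ and $\varepsilon\le1/6$,
$$-\ln(1-\theta)\le\frac{\theta}{1-\theta}\le\frac{\gamma\varepsilon}{\exp(-\varepsilon)-\varepsilon}\le\frac{\gamma\varepsilon}{1-2\varepsilon}\le(1+3\varepsilon)\gamma\varepsilon .$$
Also $\ln(m+1)\le\gamma\varepsilon^2T$, because $\gamma\ge1/2$. Therefore, at all times,
$$\ln Y\le(1+4\varepsilon)\gamma\varepsilon T\le2\varepsilon T. \tag{6}$$

*Loads.* Every augmentation has $0\le bA_j(P)\le1$, and $1+\varepsilon\xi\ge(1+\varepsilon)^\xi$ for $\xi\in[0,1]$. Hence $(1+\varepsilon)^{\operatorname{load}_j(f)}\le y_j\le Y$. Combining (6) with $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$ gives
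$$\operatorname{load}_j(f)\le(1+\varepsilon)(1+4\varepsilon)\gamma T\le2T. \tag{7}$$

*Time.* Each augmentation either sets $z$ to zero or adds $1$ to some load. By (7), there are at most $Q=qT+2(m+1)T$ augmentations. Outside TRY, each takes $O(nL)$ time, by Lemma 1. Here $f$ is stored by appending $(P,b)$ to a list.

By (6), no price exceeds $\exp(2\varepsilon T)$, so $\ell\le\exp(2\varepsilon T)\ell_0$. Applying Lemma 2(a) to the fixed $\ell_0$-shortest paths gives $d(x)\le Kd_0(x)$ for every state, where
$$\ln K=\varepsilon+2\varepsilon T=O(\varepsilon^{-1}\log m).$$
So Lemma 3 applies with $R=O(mn\varepsilon^{-2}\log^4m)$.

To choose $i$, keep each group in a binary heap keyed by $d(s_i,t_i)/w_i$. A raise changes at most one key, at cost $O(\log m)$. The run therefore finishes within
$$O(R\log m+QnL)=O\big((m+q)n\varepsilon^{-2}\log^5m\big)$$
time, including initialization.

*Value.* Before the final scaling, every group has received weighted amount exactly $T\Delta=\gamma T\lambda^*$. By (7), the returned flow has value at least
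$$\frac{\lambda^*}{(1+\varepsilon)(1+4\varepsilon)}\ge(1-5\varepsilon)\lambda^*. \qquad∎$$

### Proof of the theorem

It remains to guess $\Delta$. Compute
$$\Lambda=\sum_g\min_{i\in g}\frac{d_0(s_i,t_i)}{w_i}.$$
For each group, take a minimizing commodity $i$ and route $1/(\Lambda w_i)$ units along an $\ell_0$-shortest path. This flow has value $1/\Lambda$. Its loads sum to $\sum_Pf_P\ell_0(P)=1$, so it is feasible. Together with (5) at the initial prices and labels, this shows
$$1\le\lambda^*\Lambda\le2(m+1).$$
Hence one of the $O(\log m)$ guesses $\Delta=2^j/\Lambda$, for integers $0\le j\le\log_2(2m+2)$, lies in $[\lambda^*/2,\lambda^*]$.

Execute RUN for each guess with the same $\pi$, abandoning any run that exceeds the time bound of Lemma 4. Return the best flow obtained, or the zero flow if no run finishes.

For every $\pi$, the output is feasible and the total time is $O((m+q)n\varepsilon^{-2}\log^6m)$. With probability at least $1-n^{-C}$, all the fixed paths are good. In that case Lemma 4 shows that the output has value at least $(1-5\varepsilon)\lambda^*$. ∎
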